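# Spherical bundles on quartic double fivefolds, without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Let $\Delta$ be a half-spin representation of $G=\mathrm{Spin}_{12}$, let $\mathfrak g=\operatorname{Lie}G$, and let $P$ be Igusa's invariant quartic on $\Delta$. Put $L=\mathbb C^6$ and consider
$$\phi:\operatorname{Hom}(L,\Delta)\to S^4L^*,\qquad m\mapsto P\circ m .$$
The source has dimension $192$, the target has dimension $126$, and $\dim G=66=192-126$.

For a smooth quartic $f\in S^4L^*$, let $\pi:X_f\to\mathbb P^5$ be the double cover $t^2=f$. Kuznetsov [K] showed that
$$\mathcal A_f=\langle\mathcal O,\mathcal O(1),\mathcal O(2),\mathcal O(3)\rangle^\perp\subset D^b(X_f)$$
is a 3-Calabi–Yau category. An object of $\mathcal A_f$ is *spherical* if its self-Ext groups are $\mathbb C$ in degrees $0$ and $3$ and vanish otherwise.

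We reprove both main theorems of Abuaf [A].

**Theorem.** *Let $f\in S^4L^*$ be general.*

1. *The fibre $\phi^{-1}(f)$ is a nonempty finite union of $G$-orbits. Thus the branch locus of $X_f$ is a linear section of the Igusa quartic in finitely many ways. The rational map $\Phi$ from $\mathrm{Gr}(6,\Delta)/\!/G$ to the moduli space of quartic fourfolds is dominant and generically étale. Moreover, $X_f$ is of Calabi–Yau type.*
2. *The category $\mathcal A_f$ contains a spherical vector bundle of rank $6$.*

### Previous work

Iliev and Manivel proved the analogous results for cubic sevenfolds [IM1] and asked whether $\Phi$ is dominant [IM2]. Abuaf proves (1) by computing the rank of $d\phi$ with Macaulay2, following the method of Adler and Beauville. For (2), he builds matrix factorizations from gradings of $\mathfrak e_6$ and $\mathfrak e_7$, using plethysms computed with LiE. He then specializes to a singular fivefold, computes several Ext groups there with Macaulay2, and argues by semicontinuity. This is the simplest proof I know of, although I have not been able to search the recent literature.

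### What is new

We use the same bundle $\mathcal E_m$ as [A], but none of that paper's lemmas or computations. The Theorem follows from two propositions.

**Proposition A.** *Let $m$ be any linear map such that $f=\phi(m)$ is smooth. Then $\dim\mathfrak gm=66$. There is a rank $6$ bundle $\mathcal E=\mathcal E_m$ on $X_f$ with $\mathcal E(-1),\mathcal E(-2)\in\mathcal A_f$ and*
$$\operatorname{Ext}^i(\mathcal E,\mathcal E)\cong
\begin{cases}
\mathbb C& i=0,3,\\
\ker(d\phi_m)/\mathfrak gm& i=1,\\
\operatorname{coker}(d\phi_m)& i=2,\\
0& i>3.
\end{cases}$$

**Proposition B.** *The differential $d\phi$ is surjective at some point.*

Proposition A is new. It shows that sphericity is equivalent to the surjectivity of $d\phi_m$, so part (2) needs no computation of its own. Its proof uses linear algebra and the cohomology of line bundles on $\mathbb P^5$.

Proposition B is the statement checked by machine in [A]. We prove it by hand, using a copy of the space of binary quintics inside $\Delta$.

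No exceptional Lie algebras, orbit classification or computer calculations are needed. The tools are classical: Chevalley's model of spinors [C], the homotopy obtained by differentiating a matrix factorization, the principal $\mathfrak{sl}_2$ of Dynkin and Kostant, and transvectants [GY].

## 2. The matrix factorization

We recall the standard model of spinors. Let $U$ have basis $e_0,\dots,e_5$, and write $e_{ij\dots}=e_i\wedge e_j\wedge\cdots$. Give $W=U\oplus U^*$ the symmetric form for which $U,U^*$ are isotropic and $(e_i,e_j^*)=\delta_{ij}$. The space $W$ acts on $\bigwedge U$ by wedge products and contractions, with $ab+ba=(a,b)$.

The Lie algebra $\mathfrak g=\mathfrak{so}(W)$ is spanned by the operators $\xi_{ab}=\frac12(ab-ba)$. They preserve $\Delta=\bigwedge^{\rm even}U$ and act on $W$ by $c\mapsto(b,c)a-(a,c)b$.

Let $\beta(s,s')$ be the coefficient of $e_{012345}$ in $\bar s\wedge s'$, where the bar reverses the order of factors. This form on $\bigwedge U$ is skew and $G$-invariant, and $\beta(as,s')=\beta(s,as')$ for $a\in W$. Define an equivariant quadratic map $\mu:\Delta\to\mathfrak g$ by
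$$(\mu(v)a,b)=\beta(av,bv).$$
Taking $\xi=\xi_{ab}$ shows that
$$\operatorname{tr}_W(\mu(v)\xi)=2\beta(v,\xi v)\qquad(\xi\in\mathfrak g).\tag{1}$$

Let $v_0=1+e_{012345}$. Then $\mu(v_0)$ is $+1$ on $U$ and $-1$ on $U^*$. Applying $e_ie_j$, $e_i^*e_j^*$ and $e_0e_0^*-\frac12$ to $v_0$ shows that $\mathfrak gv_0+\mathbb Cv_0=\Delta$. So $\mathbb C^*Gv_0$ is dense in $\Delta$. Since $\mu(v)^2$ is scalar on this set, it is scalar everywhere:
$$\mu(v)^2=P(v)\operatorname{id}_W.\tag{2}$$
Here $P$ is an invariant quartic with $P(v_0)=1$. By density, an invariant quartic is unique up to scale, so $P$ is Igusa's quartic.

Write $\operatorname{End}W=\mathfrak g\oplus\mathfrak s$, where $\mathfrak s$ is the space of self-adjoint operators. For $A=\mu(v)$, put
$$d_\pm(M)=AM\pm MA.$$
The map $d_-$ preserves $\mathfrak g$ and $\mathfrak s$, while $d_+$ exchanges them. Let $\mathfrak g_v=\{\xi\in\mathfrak g:\xi v=0\}$.

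**Lemma.** *On the open set $\{v\in\Delta: dP_v\ne0\}$ the following hold.*

* (a) *$\ker d_-=\operatorname{im}d_+$ and $\ker d_+=\operatorname{im}d_-$. The restrictions of $d_\pm$ to $\mathfrak g$ and $\mathfrak s$ have constant rank.*
* (b) *$\mathfrak gv=\ker dP_v$ and $\ker(d_-|_{\mathfrak g})=\mathfrak g_v\oplus\mathbb CA$, with $A\neq0$.*

*Proof.* (a) Since $A^2$ is scalar, $d_+d_-=d_-d_+=0$. Differentiating (2) in a direction $w$ with $dP_v(w)=1$ gives an operator $B$ with $AB+BA=1$. If $d_\mp M=0$, then $M=d_\pm(BM)$. Thus the periodic sequence
$$\cdots\to\mathfrak g\xrightarrow{d_-}\mathfrak g\xrightarrow{d_+}\mathfrak s\xrightarrow{d_-}\mathfrak s\xrightarrow{d_+}\mathfrak g\to\cdots$$
is exact. Consecutive ranks are lower semicontinuous and have constant sum. They are therefore constant on our connected open set.

(b) At $v_0$, the centralizer $\ker(d_-|_{\mathfrak g})$ is $\mathfrak{gl}(U)$. By (a), it has dimension $36$ throughout the open set. It contains $A$, and it contains $\mathfrak g_v$ by equivariance of $\mu$.

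Differentiating $12P=\operatorname{tr}\mu^2$ and using (1) gives $12\,dP_v(w)=8\beta(w,Av)$. Hence $A\notin\mathfrak g_v$. It follows that $\dim\mathfrak g_v\le35$ and $\dim\mathfrak gv\ge31$. But $\mathfrak gv$ lies in the $31$-dimensional space $\ker dP_v$, so both inequalities are equalities. ∎

## 3. Proof of Proposition A

**The bundle.** Now let $A=\mu\circ m$. This is a $12\times12$ matrix of quadrics on $\mathbb P^5$ with $A^2=f\cdot\mathrm{id}$. Letting $t$ act as $A$ makes $W\otimes\mathcal O_{\mathbb P^5}$ a $\pi_*\mathcal O_{X_f}$-module. This defines a sheaf $\mathcal E$ on $X_f$ with
$$\pi_*\mathcal E=W\otimes\mathcal O_{\mathbb P^5}.$$
Since $\pi$ is finite, $\mathcal E$ is maximal Cohen–Macaulay. Since $X_f$ is smooth, $\mathcal E$ is locally free, of rank $12/2=6$. We have $H^\bullet(\mathcal E(-j))=0$ for $1\le j\le5$, so $\mathcal E(-1)$ and $\mathcal E(-2)$ lie in $\mathcal A_f$.

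**Its endomorphisms.** The sheaf $\pi_*\mathcal End(\mathcal E)$ consists of the endomorphisms of $W\otimes\mathcal O$ that commute with $A$. It is therefore $\mathcal K_{\mathfrak g}\oplus\mathcal K_{\mathfrak s}$, where the summands are the kernels of $d_-$ on $\mathfrak g\otimes\mathcal O$ and $\mathfrak s\otimes\mathcal O$. Thus
$$\operatorname{Ext}^i(\mathcal E,\mathcal E)=H^i(\mathbb P^5,\mathcal K_{\mathfrak g})\oplus H^i(\mathbb P^5,\mathcal K_{\mathfrak s}).\tag{3}$$

Smoothness of $f$ implies $dP_{m(z)}\neq0$ for all $z\ne0$. So the Lemma applies at every point of $\mathbb P^5$. It gives exact sequences of vector bundles, the first of which defines $\mathcal N$:
$$0\to\mathcal N\to\mathfrak g\otimes\mathcal O\xrightarrow{\xi\mapsto\xi m}\Delta\otimes\mathcal O(1)\xrightarrow{dP}\mathcal O(4)\to0,\tag{4}$$
$$0\to\mathcal K_{\mathfrak g}(-4)\to\mathfrak g\otimes\mathcal O(-4)\xrightarrow{d_-}\mathfrak g\otimes\mathcal O(-2)\xrightarrow{d_+}\mathcal K_{\mathfrak s}\to0,\tag{5}$$
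$$0\to\mathcal K_{\mathfrak s}(-4)\to\mathfrak s\otimes\mathcal O(-4)\xrightarrow{d_-}\mathfrak s\otimes\mathcal O(-2)\xrightarrow{d_+}\mathcal K_{\mathfrak g}\to0.\tag{6}$$
It also gives a splitting, whose second summand is spanned by $A$:
$$\mathcal K_{\mathfrak g}=\mathcal N\oplus\mathcal O(-2).\tag{7}$$

**Cohomology.** Suppose $0\to\mathcal F'\to\mathcal L_1\to\mathcal L_2\to\mathcal F\to0$ is exact on $\mathbb P^5$ and the $\mathcal L_j$ are sums of line bundles. Then $H^i(\mathcal F)\cong H^{i+2}(\mathcal F')$ for $i=2$. The same holds for every $i$ if all these line bundles have degrees between $-5$ and $-1$.

Applying this to (5) and to a twist of (4), and using (7), we get
$$H^i(\mathcal K_{\mathfrak s})\cong H^{i+2}(\mathcal N(-4))\oplus H^{i+2}(\mathcal O(-6))\cong H^i(\mathcal O)\oplus H^{i+2}(\mathcal O(-6)).$$
This is $\mathbb C$ for $i=0,3$ and zero otherwise.

Next, (4) is a resolution of $\mathcal N$ by bundles without higher cohomology. Hence $H^\bullet(\mathcal K_{\mathfrak g})=H^\bullet(\mathcal N)$ is the cohomology of the complex
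$$\mathfrak g\xrightarrow{\xi\mapsto\xi m}\operatorname{Hom}(L,\Delta)\xrightarrow{d\phi_m}S^4L^*,$$
placed in degrees $0,1,2$. Its first map is injective, because (6), (5), (7) and (4) give in turn
$$H^0(\mathcal K_{\mathfrak g})\cong H^2(\mathcal K_{\mathfrak s}(-4))\cong H^4(\mathcal K_{\mathfrak g}(-8))\cong H^4(\mathcal N(-8))\cong H^2(\mathcal O(-4))=0.$$
Substituting in (3) proves the proposition. ∎

## 4. Proof of Proposition B

Let $V_n$ denote the $\mathrm{SL}_2$-module of binary forms of degree $n$.

### Step 1. Binary quintics inside $\Delta$

Consider the following elements of $\mathfrak g$:
$$F=e_0e_1+e_1e_0^*+e_2e_1^*+e_3e_2^*+e_4e_3^*+e_5e_4^*,$$
$$E=15e_1^*e_0^*+15e_0e_1^*+28e_1e_2^*+24e_2e_3^*+18e_3e_4^*+10e_4e_5^*.$$
On a basis vector $e_I$, each term of $F$ either prefixes $01$ or raises one index by $1$. The terms of $E$ undo these moves, with the displayed coefficients. No signs occur.

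Put $n_i=e_ie_i^*$. Only corresponding terms of $E$ and $F$ fail to commute, and
$$[e_1^*e_0^*,e_0e_1]=1-n_0-n_1,\qquad [e_ie_{i+1}^*,e_{i+1}e_i^*]=n_i-n_{i+1}.$$
So $[E,F]=15-2\sum_i i\,n_i$. Thus $E$ and $F$ generate an $\mathfrak{sl}_2$, for which $e_I$ has weight $15-2\sum_{i\in I}i$.

The vectors
$$1,\qquad 5e_{03}-8e_{12},\qquad u=21e_{05}-14e_{14}+9e_{23}$$
are killed by $E$ and have weights $15,9,5$. Since $16+10+6=32$,
$$\Delta=V_{15}\oplus V_9\oplus V_5.$$
Apply $F^5,F^2,F^0$ to these three vectors respectively. We obtain one vector in each summand, with coordinates
$$(1,3,2),\qquad(5,2,-3),\qquad(21,-14,9)\tag{8}$$
with respect to $e_{05},e_{14},e_{23}$. Also, $u'=e_{1234}-e_{0235}+e_{0145}$ has weight $-5$ and is killed by $F$, so $u'\in V_5$.

Identify $L$ with the summand $V_5$, and let $m$ be its inclusion. Let $J$ be the ideal generated by the cubics $(\partial_wP)|_L$ for $w\in\Delta$. The image of $d\phi_m$ is its degree $4$ part $J_4$. We must show that $\dim J_4=126$.

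### Step 2. The cubics in $J$

We first compute $P$ on vectors of the form
$$v=r_0e_{05}+r_1e_{14}+r_2e_{23}+s_0e_{1234}+s_1e_{0235}+s_2e_{0145}.$$
Write $v=\alpha+e_{05}\wedge\gamma$, with $\alpha=r_1e_{14}+r_2e_{23}+s_0e_{1234}$ and $\gamma=r_0+s_2e_{14}+s_1e_{23}$. The operators $e_0,e_5,e_0^*,e_5^*$ send $v$ to $e_0\alpha,\ e_5\alpha,\ e_5\gamma,\ -e_0\gamma$. These four vectors are $\beta$-orthogonal to $bv$ for every other basis vector $b$ of $W$. Setting $\delta=r_0s_0-r_1s_1-r_2s_2$, the definition of $\mu$ gives
$$\mu(v)e_0=\delta e_0-2r_1r_2e_5^*,\qquad \mu(v)e_5^*=2s_1s_2e_0-\delta e_5^*.$$
By (2),
$$P(v)=\delta^2-4r_1r_2s_1s_2.$$

At the point $u+u'\in L$ we have $r=(21,-14,9)$ and $s=(1,-1,1)$. There
$$P=-500,\qquad \partial P/\partial r=(-4,32,-52).$$
The derivatives of $P$ along the three vectors (8) are therefore $-12$, $200$ and $-1000$. So the equivariant map $\Delta\to S^3L^*$, $w\mapsto(\partial_wP)|_L$, is nonzero on each summand, and
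$$J_3\cong V_{15}\oplus V_9\oplus V_5.$$

The weights $15,13,11,9,7,5$ of $S^3L^*$ have multiplicities $1,1,2,3,4,5$, the numbers of partitions of $0,\dots,5$ into at most three parts. Taking differences shows that each of $V_{15},V_9,V_5$ occurs exactly once in $S^3L^*$.

A *covariant of order $n$* is an equivariant homogeneous polynomial map $L\to V_n$. We have shown that **every cubic covariant of order $15$, $9$ or $5$ has its coefficients in $J$.**

### Step 3. The quartics in $J$

The $k$-th transvectant is the equivariant bilinear map $V_a\times V_b\to V_{a+b-2k}$ given by
$$(g,h)_k=\sum_{j=0}^k(-1)^j\binom kj\,(\partial_x^{k-j}\partial_y^jg)\,(\partial_x^j\partial_y^{k-j}h).$$
For a variable quintic $q\in L$, consider the cubic covariants
$$C_{15}=q^3,\qquad C_9=(q,(q,q)_2)_1,\qquad C_5=(q,(q,q)_4)_1.$$
By Step 2, their coefficients lie in $J$. Hence each $(q,C_n)_k$ is a covariant with coefficients in $J_4$.

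To check that enough of these are independent, we evaluate at $q=x^5+xy^4$. Up to nonzero constant factors, the operators $(q,\cdot)_k$ become
$$\begin{aligned}
D_1&=(5x^4+y^4)\partial_y-4xy^3\partial_x,\\
D_2&=5x^3\partial_y^2-2y^3\partial_x\partial_y+3xy^2\partial_x^2,\\
D_3&=5x^2\partial_y^3+3y^2\partial_x^2\partial_y-2xy\,\partial_x^3,\\
D_4&=5x\,\partial_y^4-4y\,\partial_x^3\partial_y+x\,\partial_x^4,\\
D_5&=\partial_y^5+\partial_x^4\partial_y.
\end{aligned}$$
We have $D_2q=8(15x^4y^2-y^6)$ and $D_4q=240x^2$. After rescaling $C_9$ and $C_5$, the three cubic covariants take the values
$$C_{15}=x^3(x^4+y^4)^3,\qquad C_9=25x^8y-40x^4y^5-y^9,\qquad C_5=x^2y^3.$$
This gives the following values of quartic covariants.

| Order | Values at $q=x^5+xy^4$ |
|---|---|
| $20,\ 14,\ 10$ | $qC_{15},\ qC_9,\ qC_5$ |
| $16$ | $D_2C_{15}=810x^{14}y^2+\cdots$ |
| $12$ | $D_4C_{15}=288(115x^{12}+\cdots-y^{12})$ and $D_1C_9=125x^{12}+\cdots-9y^{12}$ |
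| $8$ | $D_3C_9=-600(41x^6y^2+13x^2y^6)$ and $D_1C_5=5(3x^6y^2-x^2y^6)$ |
| $6$ | $D_2C_5=6(5x^5y-xy^5)$ |
| $4$ | $D_5C_9=240(155x^4-83y^4)$ and $D_3C_5=6(5x^4+3y^4)$ |

All entries are nonzero, and in each of the orders $12$, $8$ and $4$ the two entries are not proportional. In addition, the invariant $P|_L$ is nonzero by Step 2, and it lies in $J_4$ by Euler's formula.

The multiplicity of $V_n$ in $J_4$ is the dimension of the space of order $n$ covariants with coefficients in $J_4$. Therefore $J_4$ contains
$$V_{20}\oplus V_{16}\oplus V_{14}\oplus V_{12}^{\oplus2}\oplus V_{10}\oplus V_8^{\oplus2}\oplus V_6\oplus V_4^{\oplus2}\oplus V_0.$$
This module has dimension $21+17+15+26+11+18+7+10+1=126$. ∎

## 5. Proof of the Theorem

By Proposition B, $\phi$ is dominant. A general $f$ is smooth and lies in the image of $\phi$. By generic smoothness, $d\phi_m$ is surjective at every $m\in\phi^{-1}(f)$.

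**The spherical bundle.** For such an $m$, the kernel of $d\phi_m$ has dimension $66$. It contains $\mathfrak gm$, which also has dimension $66$ by Proposition A, so the two are equal. Proposition A now shows that $\mathcal E_m(-1)$ and $\mathcal E_m(-2)$ are spherical rank $6$ bundles in $\mathcal A_f$. This proves part (2).

**Finiteness.** The fibre $\phi^{-1}(f)$ is smooth of pure dimension $66$, and every $G$-orbit in it has dimension $66$. The orbits are therefore open in the fibre, hence finite in number.

The subspaces of $\Delta$ that cut out a quartic projectively equivalent to $\{f=0\}$ are exactly the images of the maps $m\in\phi^{-1}(f)$. So $\Phi$ is dominant and generically finite. In characteristic zero, it is then generically étale.

**Calabi–Yau type.** For $X=X_f$, this means that $h^{k,0}=0$ for $k>0$, that $h^{4,1}=1$, and that contraction with a generator of $H^{4,1}$ is an isomorphism $H^1(T_X)\to H^{3,2}$. The first condition follows from $\pi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-2)$.

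For the other two, we use the standard Griffiths residue description for weighted hypersurfaces [S, T]. For $X\subset\mathbb P=\mathbb P(1^6,2)$ and $R=\mathbb C[z_1,\dots,z_6]/(\partial f)$, it states that $H^{5-k,k}(X)\cong R_{4k-4}$. It also states that the Kodaira–Spencer class of $g\in R_4$ acts as multiplication by $g$, up to a nonzero constant.

Thus $H^{4,1}\cong R_0=\mathbb C$, and the composite
$$R_4\to H^1(T_X)\to H^{3,2}\cong R_4$$
is an isomorphism. Now $X$ avoids the singular point of $\mathbb P$, and $H^1(\mathcal O_X(j))=H^2(\mathcal O_X)=0$ for all $j$. The Euler sequence therefore gives $H^1(T_{\mathbb P}|_X)=0$. By the normal bundle sequence, the first arrow is surjective. Hence the second is an isomorphism, which completes part (1). ∎
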